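\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Homeo}{\mathrm{Homeo}(\T)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\title[Conformal welding and changes of quantum length]{Conformal welding and Weil--Petersson\\ changes of quantum length}
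\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The welding homeomorphism of the SLE$_\kappa$ loop is known to satisfy a Cameron--Martin formula under left and right composition. We extend this property to a group of random, in general singular, homeomorphisms: the reparametrisations of the quantum length of the loop. For $\kappa<4$, gluing two quantum discs along any Weil--Petersson homeomorphism of their boundary lengths gives a law equivalent to the SLE welding measure. If the quantum length is recorded together with the welding, the density and the relative entropy have closed expressions, and every other homeomorphism gives a singular law. At $\kappa=4$, this joint law is singular for every $C^2$ diffeomorphism other than a rotation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Baverez and Jego \cite[Theorem 1.2 and Corollary 1.3]{BJ25} proved an integration by parts formula for the welding homeomorphism $h$ of the SLE loop, and deduced a Cameron--Martin formula for the composition of $h$ with an analytic diffeomorphism. Fan and Sung \cite{FS25} proved quasi-invariance under the Weil--Petersson group. Fan \cite{Fan26} then extended the formula to this group and showed that no other deterministic homeomorphism is admissible. In this article we go beyond deterministic maps. The welding factors as $h=M_2^{-1}\circ M_1$, where $M_1$ and $M_2$ measure quantum length on the two sides of the loop, so a homeomorphism can also be inserted \emph{between} the two factors. We determine the Cameron--Martin group of the three resulting actions and compute the density for the new one. Unlike the two known actions, the new one has a phase transition at $\kappa=4$.

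\subsection{Background}
Throughout, $\kappa\in(0,4]$ and $b:=\sqrt\kappa/2\in(0,1]$. We identify the unit circle with $\T=\R/\Z$, write $e_n(x)=e^{2\pi inx}$, and let $\Homeo$ be the group of orientation-preserving homeomorphisms. Equivalence and mutual singularity of measures are denoted by $\sim$ and $\perp$.

\textbf{The Weil--Petersson group.} Let $H$ be the space $H^{1/2}(\T;\R)$ modulo constants, with norm
\begin{equation}\label{E:norm}
\norm{w}^2=\sum_{n\in\Z}|n||\hat w(n)|^2=\iint_{\T^2}\frac{|w(x)-w(y)|^2}{|e_1(x)-e_1(y)|^2}\,\d x\,\d y .
\end{equation}
The Weil--Petersson group $\WP$ consists of the absolutely continuous $\chi\in\Homeo$ such that $\log\chi'\in H^{1/2}$ \cite{TT06,Shen18}. Its elements are quasisymmetric.

\textbf{SLE weldings.} Sample an SLE$_\kappa$ loop separating $0$ from $\infty$ from the shape measure. Let $f$ and $g$ be Riemann maps of its interior and exterior, fixing $0$ and $\infty$, with independent uniform rotations. As in \cite[Definition 1.1]{BJ25}, $\tilde\nu_\kappa$ is the law of $g^{-1}\circ f\in\Homeo$. Almost every sample determines its curve up to M\"obius maps.

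\textbf{Quantum length.} Let $X$ be the centred Gaussian field on $\T$ with covariance $-2\log|e_1(x)-e_1(y)|$, that is, the trace of the Neumann GFF. Its Cameron--Martin space is $H$. Let $\mu=e^{bX}\d x$ be its Gaussian multiplicative chaos, which is critical when $b=1$ \cite{BP24,Pow21}. With $U$ uniform on $\T$ and independent of $X$, set
\[
m:=\mu/\mu(\T),\qquad M(x):=U+m([0,x]).
\]
We write $\P$ for the law of $M\in\Homeo$. Let $M_1,M_2$ be independent copies of $M$, and $h:=M_2^{-1}\circ M_1$. We will use three known results.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item For $\kappa<4$, the law of $h$ is equivalent to $\tilde\nu_\kappa$. This comes from the conformal welding of quantum discs \cite{She16,AHS23,ACSW24}; see \cite[Lemma 1.2]{Fan26} for this formulation.
\item If $\varphi\in\WP$, the law of $M\circ\varphi$ is equivalent to $\P$ \cite[Proposition 1.5]{FS25}.
\item For $\psi,\varphi\in\Homeo$, the image of $\tilde\nu_\kappa$ under $h\mapsto\psi^{-1}\circ h\circ\varphi$ is equivalent to $\tilde\nu_\kappa$ if $\psi,\varphi\in\WP$, and singular otherwise \cite[Theorem 1.4]{Fan26}.
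\end{enumerate}
The integration by parts formula and the relative entropies attached to (C) are studied further in \cite{Cai26,CHY26}.

\subsection{A third action of the Weil--Petersson group}
For $\chi\in\Homeo$, define
\[
h_\chi:=M_2^{-1}\circ\chi\circ M_1=h\circ\Phi_\chi,\qquad\text{where}\qquad\Phi_\chi:=M_1^{-1}\circ\chi\circ M_1 .
\]
This glues the point at quantum length $s$ on the first disc to the point at quantum length $\chi(s)$ on the second. It is not clear \emph{a priori} that $h_\chi$ is the welding of any curve.

\begin{theorem}\label{T:main}
Let $\kappa\in(0,4)$ and $\psi,\chi,\varphi\in\Homeo$. Set $h':=\psi^{-1}\circ h_\chi\circ\varphi$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\psi,\chi,\varphi\in\WP$, the pairs $(h',M_2\circ\psi)$ and $(h,M_2)$ have equivalent laws. In particular, the law of $h'$ is equivalent to $\tilde\nu_\kappa$, and $h'$ almost surely welds a Jordan curve which is unique up to M\"obius maps.
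\item If one of the three maps is not in $\WP$, these two pairs have mutually singular laws.
\end{enumerate}
\end{theorem}

The results quoted above concern $\chi=\mathrm{id}$, and we use them to handle $\psi$ and $\varphi$. What is new is the action of $\chi$, and the maps $\Phi_\chi$ are far outside the class allowed by (C). Suppose for instance that $\chi$ is analytic and not a rotation. The map $U\mapsto\chi(U+t)-U$ has non-zero derivative almost everywhere, so given $m$ and $x$, the law of $\Phi_\chi(x)$ is absolutely continuous with respect to $m$. Hence $\Phi_\chi$ almost surely sends a set of full Lebesgue measure to a null set.

\subsection{The Cameron--Martin formula}
The pair $(h_\chi,M_2)$ carries the same information as $(\chi\circ M_1,M_2)$, so it suffices to describe the action of $\chi$ on $\P$. Each $M(x)$ is uniform, so $u\circ M$ makes sense when $u$ is only defined almost everywhere. Let $\Pi_N$ be the projection on the Fourier modes $0<|n|\le N$, and $q(n):=\E\norm{e_n\circ M}^2$.

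\begin{theorem}\label{T:CM}
Let $\kappa\in(0,4)$. Then $|n|\le q(n)\le C_\kappa|n|$, and the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For smooth $u$, the limit $\Xi(u):=\lim_N\langle\Pi_NX,u\circ M\rangle_H$ exists in $L^2(\P)$. The map $\Xi$ extends continuously to $H$, with $\E[\Xi(u)]=0$ and
\[
\E[\Xi(u)^2]=\E\norm{u\circ M}^2=\sum_nq(n)|\hat u(n)|^2 .
\]
\item Let $\chi\in\WP$ and $u=\log\chi'$. For all bounded measurable $F$,
\begin{equation}\label{E:CM}
\E[F(\chi\circ M)\Lambda_\chi]=\E[F(M)],\qquad\Lambda_\chi:=\exp\Big(-\frac2{\sqrt\kappa}\Xi(u)-\frac2\kappa\norm{u\circ M}^2\Big).
\end{equation}
The law $\chi_*\P$ of $\chi\circ M$ has relative entropy $\Ent(\chi_*\P\,|\,\P)=\frac2\kappa\sum_nq(n)|\hat u(n)|^2$.
\item For $v\in H^{3/2}(\T;\R)$ and $F=f(M(x_1),\dots,M(x_k))$ with $f\in C^1(\T^k)$,
\[
\E\Big[\sum_iv(M(x_i))\,\partial_if\Big]=\frac2{\sqrt\kappa}\,\E[F\,\Xi(v')].
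\]
\end{enumerate}
\end{theorem}

In particular, the entropy of the law of $h_\chi$ relative to that of $h$ is at most a constant times $\norm{\log\chi'}^2$. Part (iii) is the counterpart of \cite[Theorem 1.2]{BJ25} for the new action.

Composing with $\chi$ adds $b^{-1}u\circ M$ to the field. This shift is nonlinear and anticipating. Nevertheless, $-2\log\Lambda_\chi$ is just the variation of the Dirichlet energy $\norm{X}^2$, with no Jacobian term. Since $M$ is itself a conformal welding for $\kappa<4$ \cite{AJKS11}, the theorem is also a Cameron--Martin formula for the weldings of Astala, Jones, Kupiainen and Saksman.

Viewing left composition as a nonlinear transformation of a Gaussian field is an idea of Shavgulidze \cite{Sha78}, developed in \cite{MM90,Ner97} for continuous fields, where $M$ is a $C^1$ diffeomorphism. We start from this setting, and pass to the log-correlated field by means of the isometry in (i) and the bound on $q(n)$.

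\subsection{Sharpness}
It is natural to ask whether Theorem \ref{T:main} holds at $\kappa=4$, and whether (ii) holds for the welding alone. Both answers are negative.

\begin{theorem}\label{T:sharp}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\kappa=4$, and let $\chi$ be a $C^2$ diffeomorphism which is not a rotation. Then $\chi_*\P\perp\P$, so $(h_\chi,M_2)$ and $(h,M_2)$ have mutually singular laws.
\item Let $\kappa\in(0,4)$. There is $\chi\in\Homeo$, smooth away from one point and not quasisymmetric, such that the law of $h_\chi$ is equivalent to $\tilde\nu_\kappa$.
\end{enumerate}
\end{theorem}

We do not characterise the maps $\chi$ for which $h_\chi$ alone has a law equivalent to $\tilde\nu_\kappa$. At $\kappa=4$ we prove nothing about the law of $h_\chi$ alone, and we do not treat rough $\chi$.

\subsection{Notations}
We write $\bar u=\int_\T u$, $m(f)=\int f\,\d m$, and $R_r$ for the rotation by $r$. Relative to $X$, the Malliavin derivative is $D$, the Skorokhod divergence is $\delta$, and $\mathbb D^{1,2}(H)$ is the Sobolev space of $H$-valued variables \cite{Nua06}. The variable $U$ is a parameter for these operations and is integrated out in all norms. The Carleman--Fredholm determinant is $\det_2$. Constants $c,C>0$ may change from line to line.

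\section{Setup and preliminary results}

We use freely the standard properties of chaos measures \cite{BP24,Pow21}: they are local functions of the field, they have full support and no atoms, and adding a continuous function $f$ to the field multiplies them by $e^{bf}$. The mass of an arc has finite moments of every order in $(-\infty,b^{-2})$. For $1<p<b^{-2}$,
\begin{equation}\label{E:moments}
\E[\mu(I)^p]\le C|I|^{1+(p-1)(1-b^2p)} .
\end{equation}

\subsection{Scale decomposition}\label{SS:scale}
Fix a smooth, even, positive definite function $k$ supported in $[-\frac14,\frac14]$, with $k(0)=1$. Let $(Y_t)_{t\ge0}$ be smooth Gaussian fields on $\T$, with independent increments in $t$ and covariance $2\int_0^tk(e^s(x-y))\,\d s$. Note that $\E[Y_t'(x)^2]\le Ce^{2t}$. For $n\ne0$, the $n$-th mode of $Y_\infty$ has variance $\frac2{|n|}\int_0^{|n|}\hat k$, which is $1/|n|$ minus a non-negative, rapidly decreasing sequence. We may thus couple the fields so that $X-Y_\infty$ is smooth. Then $\mu$ is a multiple of $e^{b(X-Y_\infty)}\mu^*$, where $\mu^*$ is the chaos of $Y_\infty$. Moreover,
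\[
\mu^*=\rho_t\,\mu^{(t)},\qquad\rho_t:=e^{bY_t-b^2t},
\]
where $\mu^{(t)}$ is stationary, is independent of $(Y_s)_{s\le t}$, and has independent restrictions to sets at distance at least $e^{-t}$. The law of $Z:=e^t\mu^{(t)}([0,e^{-t}])$ does not depend on $t\ge1$.

The next lemma is a version of the results of \cite{BSS23,Vih24}. It shows that $X$ is a measurable, and local, function of $M$.

\begin{lemma}\label{L:recover}
Let $b\le1$, and let $f$ be smooth with $\bar f=0$. Then $\int f(x)\log m([x,x+\eps])\,\d x\to bX(f)$ in probability as $\eps\to0$.
\end{lemma}

\begin{proof}
It suffices to treat $\mu^*$ and $Y_\infty$. With $\eps=e^{-t}$, we have $\log\mu^*([x,x+\eps])=bY_t(x)-(1+b^2)t+E_t(x)$, where
\[
E_t(x)=\log\Big(e^t\int_x^{x+\eps}e^{b(Y_t(y)-Y_t(x))}\mu^{(t)}(\d y)\Big).
\]
This differs from a copy of $\log Z$ by at most $b\int_x^{x+\eps}|Y_t'|$, so it is bounded in $L^2$. Replacing $Y_t$ by $Y_t-Y_{t/2}$ changes $E_t(x)$ by $O(e^{-t/2})$ in $L^2$, and gives a stationary process with range of dependence $O(e^{-t/2})$. Since $\bar f=0$, we get $\int fE_t\to0$ in $L^2$.
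\end{proof}

\subsection{Dirichlet energy in the quantum parametrisation}
By Fourier expansion and mollification, if $f$ and $g$ are continuous and $g$ has bounded variation, then
\begin{equation}\label{E:symp}
\Big|\int_\T f\,\d g\Big|\le2\pi\norm f\norm g .
\end{equation}

\begin{proposition}\label{P:energy}
Let $b<1$. Then $|n|\le q(n)\le C|n|$, and $\E\norm{u\circ M}^2=\sum_nq(n)|\hat u(n)|^2$ for all $u\in L^2(\T)$.
\end{proposition}

\begin{proof}
The identity follows by averaging the double integral \eqref{E:norm} over $U$ and using Parseval's formula. The lower bound is \eqref{E:symp} for $f=e_{-n}\circ M$ and $g=e_n\circ M$. For the upper bound, stationarity gives
\[
q(n)\le C\int_0^{1/2}\E\big[1\wedge n^2m([0,y])^2\big]\frac{\d y}{y^2}=C\int_0^{1/|n|}2n^2rA(r)\,\d r,
\]
where $A(r):=\int_0^{1/2}\P(m([0,y])>r)\,y^{-2}\d y$. It remains to prove that $A(r)\le C/r$ for $r\le1$.

In the coordinate $z=\tan\pi y$, the field $X$ modulo constants is the trace of the Neumann GFF of the half-plane. Let $\mu_0$ be the boundary chaos of this GFF, normalised to have zero average on the unit semicircle. If $\tan\pi y=e^{-t}\le1$, then $m([0,y])\le C\mu_0([0,e^{-t}])/\mu_0([1,2])$. The average of the field on the semicircle of radius $e^{-t}$ is $B_{2t}$, where $B$ is a two-sided Brownian motion independent of the lateral part of the field \cite{BP24}. Therefore
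\[
\frac{\mu_0([0,e^{-t}])}{\mu_0([1,2])}=e^{W_t}\xi_t,\qquad W_t:=bB_{2t}-(1+b^2)t,
\]
where $\xi_t$ is a copy of $\mu_0([0,1])$ divided by $\mu_0([1,2])$. The variable $\xi_t$ depends only on the lateral part and on the increments of $B$ outside $[0,2t]$, so it is independent of $W_t$. Fix $p\in(1,b^{-2})$. By H\"older's inequality $\sup_t\E[\xi_t^p]<\infty$, and so
\[
A(r)\le C+C\int_0^\infty e^t\,\E\big[1\wedge(e^{W_t}/r)^p\big]\d t .
\]
Under the tilt by the martingale $e^{W_t+t}$, the process $W$ is a Brownian motion with drift $-(1-b^2)$. Its Green function is at most $(1-b^2)^{-1}$. Hence the last integral is at most
\[
\frac1{1-b^2}\int_\R e^{-v}\big(1\wedge(e^v/r)^p\big)\d v=\frac Cr.\qedhere
\]
\end{proof}

\section{The Cameron--Martin formula: proof of Theorem \ref{T:CM}}

In this section $b<1$. We prove the theorem for a regularised field, remove the regularisation, and then approximate Weil--Petersson maps by smooth ones.

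\subsection{The regularised field}
For $\eps\in(0,1)$, let $S_\eps$ be the Fourier multiplier $(1+\eps|n|)^{1/2}$. The field $X^\eps:=S_\eps^{-1}X$ is continuous. Its Cameron--Martin space is $H^1(\T)/\R$, with norm $\norm{S_\eps\,\cdot\,}$. Let $\mu_\eps$ be the multiple of $e^{bX^\eps}\d x$ with expected mass one, and define $m_\eps$ and $M^\eps$ from $\mu_\eps$ and $U$ as before. We write $m_\eps'$ for the density of $m_\eps$.

\begin{lemma}\label{L:frostman}
As $\eps\to0$, $M^\eps\to M$ uniformly, in probability. There are $\alpha\in(0,1)$ and variables $\Gamma_\eps\ge1$, bounded in $L^2$, such that $m_\eps(I)\le\Gamma_\eps|I|^\alpha$ for all arcs $I$. Moreover, $\E[\eps\sup m_\eps']\le C\eps^{\alpha/2}$.
\end{lemma}

\begin{proof}
Since $(1+\eps|n|)^{-1}=\int_0^\infty e^{-s}e^{-s\eps|n|}\d s$, the covariance of $X^\eps$ is an average of the kernels $-2\log|1-re_1(x-y)|$, $r<1$. It is thus at most the covariance of $X$ plus $2\log2$. By Kahane's inequality, \eqref{E:moments} and the bounds on negative moments hold for $\mu_\eps$ uniformly in $\eps$. In particular the total masses are uniformly integrable, and $\mu_\eps$ converges in probability to a multiple of $\mu$ by the approximation theorem of \cite{Sha16}. This gives the first claim.

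Summing \eqref{E:moments} over dyadic arcs shows that $\sup_I\mu_\eps(I)/|I|^{2\alpha}$ is bounded in $L^p$ if $\alpha$ is small. By H\"older's inequality, $\Gamma_\eps^2:=\sup_Im_\eps(I)/|I|^{2\alpha}$ is bounded in $L^1$. The second claim follows from $m_\eps(I)\le m_\eps(I)^{1/2}$.

Finally, $\eps\sup m'_\eps\le\Gamma_\eps\eps^\alpha e^{b\omega}$, where $\omega$ is the largest oscillation of $X^\eps$ on an arc of length $\eps$. We have $\E|X^\eps(x)-X^\eps(y)|^2\le C|x-y|/\eps$, so the oscillation on a given arc of length $2\eps$ has Gaussian tails, uniformly in $\eps$. Hence $\E[e^{\lambda\omega}]\le C_\lambda/\eps$ for all $\lambda>0$, which gives $\E[e^{2b\omega}]\le\eps^{-o(1)}$. We conclude by Cauchy--Schwarz.
\end{proof}

We will use the Ramer--Kusuoka theorem \cite{Ram74,Kus82} in the following form (see \cite[Section 4.1]{Nua06}). On an abstract Wiener space, let $V$ be a Fr\'echet $C^1$ map with values in the Cameron--Martin space. Suppose that $T=\mathrm{id}+V$ is bijective and that $\det_2(I+DV)$ does not vanish. Then $T$ sends the measure with density $|\det_2(I+DV)|\exp(-\delta V-\frac12|V|^2)$ to the Gaussian measure.

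For smooth $u$, set
\[
G_\eps:=S_\eps(u\circ M^\eps)\in H,\qquad\Xi_\eps(u):=\delta G_\eps+b(\bar u-u(U)).
\]
The estimates in the proof of Lemma \ref{L:conv} below show that $G_\eps\in\mathbb D^{1,2}(H)$.

\begin{lemma}\label{L:eps}
We have $\E[\Xi_\eps(u)]=0$ and $\E[\Xi_\eps(u)^2]=\E\norm{G_\eps}^2$. If $u=\log\chi'$ for a smooth diffeomorphism $\chi$, then for all bounded measurable $F$,
\[
\E[F(\chi\circ M^\eps)\Lambda^\eps_\chi]=\E[F(M^\eps)],\qquad\Lambda_\chi^\eps:=\exp\Big(-\frac1b\Xi_\eps(u)-\frac1{2b^2}\norm{G_\eps}^2\Big).
\]
\end{lemma}

\begin{proof}
Fix $U$. The map $X^\eps\mapsto b^{-1}u\circ M^\eps$ is $C^1$ from $C(\T)/\R$ to $H^1(\T)/\R$. Its derivative is
\begin{equation}\label{E:K}
Kf(x)=u'(M^\eps(x))\int_0^x(f-m_\eps(f))\,\d m_\eps,
\end{equation}
and is Hilbert--Schmidt on $H^1(\T)/\R$. Use the coordinate $t=m_\eps([0,x])$ and put $a(t):=u'(U+t)$. Then $K$ is the map $f\mapsto\int_0^t(f-\int_0^1f)$, with values in $H^1_0(0,1)$, followed by multiplication by $a$. Composing these two factors in the other order gives
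\[
\tilde K=K_0+K_1,\qquad K_0g(t)=\int_0^tag,\qquad K_1g(t)=-t\int_0^1ag .
\]
The operator $\tilde K$ maps $L^2(0,1)$ into $H_0^1(0,1)$. Hence $K$ has the same non-zero eigenvalues as $\tilde K$ on $L^2(0,1)$, with the same algebraic multiplicities. In particular,
\[
\Tr K^2=\Tr\tilde K^2=-\iint_{[0,1]^2}(s\wedge t-st)a(s)a(t)\,\d s\,\d t=-\int_\T(u-\bar u)^2 .
\]
Given $U$, the variable $\delta G_\eps$ is centred, and its variance is the conditional mean of $\norm{G_\eps}^2+\Tr((DG_\eps)^2)$. Since $DG_\eps=bS_\eps KS_\eps^{-1}$, the trace term cancels the variance of $b(\bar u-u(U))$. This proves the first sentence.

Now let $u=\log\chi'$. The operator $K_0$ is Volterra, so $\det_2(I+K_0)=1$. The operator $K_1$ has rank one and trace $\bar u-u(U)$. The solution of $(I+K_0)g=t$ is $g(t)=e^{-u(U+t)}\int_0^te^{u(U+s)}\d s$, and $1-\int_0^1ag=g(1)=e^{-u(U)}$. Therefore
\[
\det\nolimits_2(I+K)=\det\big(I+(I+K_0)^{-1}K_1\big)e^{-\Tr K_1}=g(1)e^{u(U)-\bar u}=e^{-\bar u}.
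\]
In the coordinates $(X^\eps,U)$, left composition by $\chi$ is the map
\[
(X^\eps,U)\mapsto\big(X^\eps+b^{-1}u\circ M^\eps,\ \chi(U)\big).
\]
It is inverted by left composition by $\chi^{-1}$, so its first component is bijective for each $U$. Apply the Ramer--Kusuoka theorem for fixed $U$, and then change variables in $U$. We obtain the claimed identity with density
\[
\chi'(U)\,e^{-\bar u}\exp\Big(-\frac1b\delta G_\eps-\frac1{2b^2}\norm{G_\eps}^2\Big)=\Lambda_\chi^\eps.\qedhere
\]
\end{proof}

\subsection{Removing the regularisation}

\begin{lemma}\label{L:conv}
Let $u$ be smooth and $w=u\circ M$. Then $G_\eps\to w$ in $\mathbb D^{1,2}(H)$. Moreover, both $\Xi_\eps(u)$ and $\langle\Pi_NX,w\rangle_H$ converge in $L^2$ to $\delta w+b(\bar u-u(U))$.
\end{lemma}

\begin{proof}
By \eqref{E:K}, the measure $\d(bKf)(x)$ equals $\int_y f(y)\sigma_\eps(\d x,\d y)$, where, on $[0,1)^2$,
\begin{align*}
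\sigma_\eps(\d x,\d y)={}&b\Big(u''(M^\eps(x))\big(\ind_{y\le x}-m_\eps([0,x])\big)-u'(M^\eps(x))\Big)m_\eps(\d x)m_\eps(\d y)\\
&+b\,u'(M^\eps(x))\,m_\eps(\d x)\,\delta_x(\d y).
\end{align*}
Define $\sigma$ in the same way from $m$, and write $\sigma_\eps(n,j)=\iint e_{-n}(x)e_j(y)\,\d\sigma_\eps$. In the orthonormal basis $e_n/\sqrt{|n|}$ of the complexification of $H$, we find
\begin{equation}\label{E:HS}
\norm{DG_\eps}_{\mathrm{HS}}^2=\frac1{4\pi^2}\sum_{n,j\ne0}\frac{1+\eps|n|}{1+\eps|j|}\,\frac{|\sigma_\eps(n,j)|^2}{|nj|}.
\end{equation}
The variables $\sigma_\eps(n,j)$ are bounded by a constant and converge in probability to $\sigma(n,j)$. So each matrix entry of $DG_\eps$ converges in $L^2$, and we only need to control the tail of \eqref{E:HS}.

Take $\beta\in(0,\alpha/2)$. The kernel $\sum_{n\ne0}|n|^{\beta-1}e_n(x)$ is $O(|x|^{-\beta})$. By Lemma \ref{L:frostman},
\[
\sum_{n,j\neq0}\frac{|\sigma_\eps(n,j)|^2}{|nj|^{1-\beta}}\le C\iint\frac{|\sigma_\eps|(\d x,\d y)\,|\sigma_\eps|(\d x',\d y')}{|x-x'|^\beta|y-y'|^\beta}\le C\Gamma_\eps^2 .
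\]
For fixed $j$, the $\sigma_\eps(n,j)$ are the Fourier coefficients of a function bounded by $Cm_\eps'$. Thus $\sum_n|\sigma_\eps(n,j)|^2\le C\sup m_\eps'$. We use the first bound for the term $1$ in the numerator of \eqref{E:HS}, and the second for the term $\eps|n|$. The indices with $|n|\vee|j|>N$ then contribute at most
\[
C\Gamma_\eps^2N^{-\beta}+C\eps\log(2/\eps)\sup m_\eps' .
\]
The expectation of this quantity is at most $CN^{-\beta}+o(1)$ as $\eps\to0$. So $DG_\eps$ converges in $L^2$ for the Hilbert--Schmidt norm. The same argument, applied to the measure $u'(M^\eps)m_\eps$, shows that $G_\eps\to w$ in $L^2(\P;H)$. Hence $G_\eps\to w$ in $\mathbb D^{1,2}(H)$, and $\delta G_\eps\to\delta w$ in $L^2$.

Next, $\langle\Pi_NX,w\rangle_H=\delta(\Pi_Nw)+\Tr(\Pi_NDw)$, and the first term tends to $\delta w$ in $L^2$. The second is
\[
\iint\sum_{0<|n|\le N}\frac{e_n(y-x)}{2\pi in}\,\sigma(\d x,\d y).
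\]
The sums are uniformly bounded and tend to $\frac12\mathrm{sgn}(y-x)-(y-x)$, with $\mathrm{sgn}(0)=0$. Both marginals of $\sigma$ vanish, so $y-x$ does not contribute. In the coordinate $t=m([0,x])$, with $a(t)=u'(U+t)$, the limit is
\[
b\int_0^1\Big(-a'(t)t(1-t)-a(t)(\tfrac12-t)\Big)\d t=b\int_0^1a(t)(\tfrac12-t)\,\d t=b(\bar u-u(U)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:CM}}
The bounds on $q$ are in Proposition \ref{P:energy}. Part (i) follows from Lemmas \ref{L:eps} and \ref{L:conv} for smooth $u$, and extends to $H$ because $q(n)\le C|n|$.

For (ii), suppose first that \eqref{E:CM} is known for both $\chi$ and $\chi^{-1}$. It says that $\Lambda_\chi$ is the density of $(\chi^{-1})_*\P$. Hence $\Lambda_\chi(\chi^{-1}\circ M)=1/\Lambda_{\chi^{-1}}(M)$, and
\begin{equation}\label{E:entropy}
\E[\Lambda_\chi\log\Lambda_\chi]=-\E[\log\Lambda_{\chi^{-1}}]=\frac1{2b^2}\E\norm{(\log(\chi^{-1})')\circ M}^2\le C\norm{\log(\chi^{-1})'}^2 .
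\end{equation}
Exchanging $\chi$ and $\chi^{-1}$ gives the entropy formula. It remains to prove \eqref{E:CM}.

Let $\chi$ be smooth. The computation \eqref{E:entropy} applies to the identity of Lemma \ref{L:eps}. With Lemma \ref{L:conv}, it shows that $\E[\Lambda^\eps_\chi\log\Lambda_\chi^\eps]$ stays bounded as $\eps\to0$. Also $\Lambda_\chi^\eps\to\Lambda_\chi$ in probability by Lemma \ref{L:conv}, so the convergence holds in $L^1$. This gives \eqref{E:CM} for bounded continuous $F$, and hence for all $F$.

Let now $\chi\in\WP$ and $u=\log\chi'$. Let $u_n$ be the Fej\'er means of $u$, and define $\chi_n$ by $\chi_n(0)=\chi(0)$ and $\chi_n'=e^{u_n}/\int e^{u_n}$. By Jensen's inequality, $e^{u_n}$ is dominated by the Fej\'er mean of $e^u$. So $e^{u_n}\to e^u$ in $L^1$, and $\chi_n\to\chi$ uniformly. Since $u_n\to u$ in $H$, part (i) gives $\Lambda_{\chi_n}\to\Lambda_\chi$ in probability. Moreover $\chi_n\to\chi$ in the Weil--Petersson topology \cite{Shen18}, so the $\chi_n$ are uniformly quasisymmetric. Composition with $\chi_n^{-1}$ is then uniformly bounded on $H$ \cite{NS95}, and $\norm{\log(\chi_n^{-1})'}=\norm{u_n\circ\chi_n^{-1}}$ is bounded. By \eqref{E:entropy} the $\Lambda_{\chi_n}$ are uniformly integrable, and \eqref{E:CM} passes to the limit.

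For (iii), let $v$ be smooth and take $u=v'$, so that $\bar u=0$. The derivative of $M^\eps(x)$ in the direction $G_\eps/b$ is $\int_0^xv'(M^\eps)\,\d m_\eps=v(M^\eps(x))-v(U)$. With $F$ evaluated at $M^\eps$, we get
\[
\sum_iv(M^\eps(x_i))\partial_if=b^{-1}\langle DF,G_\eps\rangle_H+v(U)\partial_UF.
\]
Integrating by parts in $X$ and in $U$, the expectation is $b^{-1}\E[F\,\Xi_\eps(v')]$. We let $\eps\to0$, and extend to $v\in H^{3/2}$ by continuity.\qed

\section{The Cameron--Martin group: proof of Theorem \ref{T:main}}

Let $\chi$ be any element of $\Homeo$, and let $u:=\log\chi'\in[-\infty,\infty)$, where $\chi'$ is the almost everywhere derivative. We first show that a non-singular $\chi$ shifts the field by a function of finite energy, and then transfer this information to $u$.

\subsection{Non-singular shifts have finite energy}
A random shift can preserve a Gaussian measure class without lying in the Cameron--Martin space. This cannot happen here because $M$ and $\chi\circ M$ generate the same filtration along the circle.

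\begin{proposition}\label{P:finite}
Let $b\le1$, and suppose that $\chi_*\P$ is not singular with respect to $\P$. Then $w:=u\circ M$ belongs to $H^{1/2}(\T)$ with positive probability.
\end{proposition}

\begin{proof}
By the Lebesgue decomposition, we can condition $\P$ on an event of positive probability to get a measure $\Q$ under which both $M$ and $\tilde M:=\chi\circ M$ have absolutely continuous laws with respect to $\P$. Any functional of $M$ defined $\P$-almost surely can then be evaluated at $\tilde M$. We mark the result with a tilde.

\emph{Step 1: the shift.} Set $w_\eps(x):=\log\big(\tilde m([x,x+\eps])/m([x,x+\eps])\big)$. Since $\int_\T(\chi(s+r)-\chi(s))\,\d s=r$, averaging over $U$ shows that $\int e^{w_\eps}$ has mean one under $\P$. The variable $\int e^{-w_\eps}$ is the same functional for $\chi^{-1}$, evaluated at $\tilde M$. Absolute continuity preserves tightness, so $\int e^{|w_\eps|}$ is tight under $\Q$.

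Each $M(x)$ is uniform, so almost surely $w_\eps\to w$ almost everywhere. It follows that $\int e^{|w|}<\infty$ $\Q$-almost surely, and that $\int|w_\eps-w|\to0$ in $\Q$-probability. Lemma \ref{L:recover} now gives
\begin{equation}\label{E:shift}
\tilde X(f)=X(f)+b^{-1}\int fw\qquad\Q\text{-a.s.}
\end{equation}
for smooth $f$ with mean zero. This extends to all $f\in L^{3/2}(\T)$ with mean zero, because $L^{3/2}\subset H^{-1/2}$ and $w\in L^3$.

\emph{Step 2: a Brownian motion.} We pass to the coordinate $y=-\cot\pi x\in\R$, transporting test functions as densities. On test functions with mean zero, the covariance of $X$ is $-2\log|y-y'|$. We use the moving average representation of \cite{MVN68} at Hurst index zero. By the Fourier transform,
\[
\E[X(f)^2]=2\int_\R(\mathcal If)^2,\qquad\mathcal If(y):=\int_y^\infty f(z)(z-y)^{-1/2}\d z .
\]
The function $g_{s,t}(y):=(t-y)^{-1/2}\ind_{y<t}-(s-y)^{-1/2}\ind_{y<s}$ has mean zero, corresponds to an element of $L^{3/2}(\T)$, and satisfies $\mathcal Ig_{s,t}=\pi\ind_{(s,t)}$. Hence
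\[
B_t-B_s:=\frac{X(g_{s,t})}{\pi\sqrt2}
\]
defines a two-sided Brownian motion under $\P$, and $X(f)=\sqrt2\int\mathcal If\,\d B$. Up to null sets, the $\sigma$-algebra $\cF_t$ generated by the increments of $B$ before $t$ is therefore the one generated by $X|_{(-\infty,t)}$ modulo constants.

Let $\cG_t:=\sigma(M(y):y\le t)$. Fix $s<T$ and put $L:=m((-\infty,s])$. By Lemma \ref{L:recover} and the locality of the chaos, $\cG_t=\cF_t\vee\sigma(U,L)$ up to null sets, for $t\in[s,T]$.

We claim that $(U,L)$ has a density given $\cF_T$. Take a smooth non-zero $f\ge0$, compactly supported in $(T,\infty)$. Modulo constants, write $X=X^\perp+Nf$, where $N$ is Gaussian and independent of $X^\perp$. Then $\cF_T\subset\sigma(X^\perp)$, and given $X^\perp$, the variable $L$ is a smooth function of $N$ with negative derivative. This proves the claim.

Consequently, the $\Q$-law of $(U,L)$ and of the increments of $B$ before $T$ is absolutely continuous with respect to the product of Lebesgue and Wiener measures. By Girsanov's theorem, on $[s,T]$ and in the $\Q$-augmentation of $(\cG_t)$, the process $B$ is the sum of a continuous local martingale and an adapted process with paths in $H^1(s,T)$.

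This used only that the law of $M$ under $\Q$ is absolutely continuous with respect to $\P$. So it also holds for $\tilde B$ in the filtration of $\tilde M$. Since $\chi$ is a bijection, that filtration is again $(\cG_t)$. Thus $\Delta:=\tilde B-B$ has a decomposition of the same kind.

\emph{Step 3: the martingale part vanishes.} By \eqref{E:shift}, $\Delta_t-\Delta_s=c\int wg_{s,t}\,\d y$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $[s,T]$. On $[s,T]$, the process $\Delta$ differs by a smooth function from $\Delta^0:=c\,(\zeta w)*(y^{-1/2}\ind_{y>0})$. Since $\zeta w\in L^2(\R)$, dominated convergence gives
\[
\frac1\eps\int_\R|\Delta^0_{t+\eps}-\Delta^0_t|^2\d t=C\int_\R|\widehat{\zeta w}(\xi)|^2\,\frac{|e^{i\eps\xi}-1|^2}{\eps|\xi|}\,\d\xi\longrightarrow0 .
\]
For a continuous semimartingale, $\eps^{-1}\int_s^{T-\eps}|\Delta_{t+\eps}-\Delta_t|^2\d t$ converges in probability to the quadratic variation \cite{RV95}. So the martingale part of $\Delta$ is constant, and $\Delta^0\in H^1(s,T)$.

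The derivative of $\Delta^0$ is the image of $\zeta w$ under a non-zero multiple of the Fourier multiplier $(i\xi)^{1/2}$, which is elliptic of order $1/2$. By elliptic regularity, $w\in H^{1/2}_{\mathrm{loc}}(s,T)$. As $s$ and $T$ are arbitrary, $w\in H^{1/2}_{\mathrm{loc}}(\T\setminus\{0\})$ $\Q$-almost surely. Finally, $M(\cdot+\frac12)$ also has law $\P$, so the same holds on $\T\setminus\{\frac12\}$. Hence $w\in H^{1/2}(\T)$ $\Q$-almost surely.
\end{proof}

\begin{proposition}\label{P:WP}
Let $b<1$. If $\chi_*\P$ is not singular with respect to $\P$, then $\chi\in\WP$.
\end{proposition}

\begin{proof}
Let $u_\lambda:=(-\lambda)\vee u\wedge\lambda$, let $g$ be smooth, and let $\theta_\eps$ be an approximate identity. By \eqref{E:symp},
\[
\Big|\int\theta_\eps*(u_\lambda\circ M)\,\d(g\circ M)\Big|\le2\pi\norm{u_\lambda\circ M}\norm{g\circ M}.
\]
Conditionally on $m$, the mean of $|\theta_\eps*(u_\lambda\circ M)(x)-u_\lambda(M(x))|$ over $U$ tends to $0$ uniformly in $x$, by continuity of translations in $L^1(\T)$. So the integral converges in probability to $\int u_\lambda\circ M\,\d(g\circ M)=\int u_\lambda\,\d g$, which is deterministic.

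By Proposition \ref{P:finite}, there are $R<\infty$ and an event of positive probability on which $u\circ M\in H^{1/2}$ and $\norm{u\circ M}\le R$. Truncation decreases the norm. Integrating over this event and using Proposition \ref{P:energy}, we get
\[
\Big|\int u_\lambda\,\d g\Big|\le C\,\E\norm{g\circ M}\le C\norm g,
\]
with $C$ independent of $\lambda$ and $g$. By duality, $\sup_\lambda\norm{u_\lambda}<\infty$. The function $u$ is finite on a set of positive measure, since $u\circ M$ is finite with positive probability. Fatou's lemma in \eqref{E:norm} then shows that $u$ is finite almost everywhere and belongs to $H^{1/2}$.

The hypothesis also holds for $\chi^{-1}$, so $(\chi^{-1})'>0$ almost everywhere. An increasing homeomorphism with almost everywhere positive derivative has an absolutely continuous inverse. Hence $\chi$ is absolutely continuous, and $\chi\in\WP$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
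The bijection $(N_1,N_2)\mapsto(N_2^{-1}\circ N_1,N_2)$ sends $(M_1,M_2)$ to $(h,M_2)$, and sends $(\chi\circ M_1\circ\varphi,M_2\circ\psi)$ to $(h',M_2\circ\psi)$. So it suffices to show that the law of $\chi\circ M\circ\varphi$ is equivalent to $\P$ if $\chi,\varphi\in\WP$, and singular otherwise. The last assertion of (i) then follows from (A).

Equivalence follows from (B) and Theorem \ref{T:CM}. Conversely, suppose that the law of $\chi\circ M\circ\varphi$ is not singular with respect to $\P$. Then the law of
\[
(\chi\circ M_2\circ\varphi)^{-1}\circ(\chi\circ M_1\circ\varphi)=\varphi^{-1}\circ h\circ\varphi
\]
is not singular with respect to that of $h$. By (A) and (C), $\varphi\in\WP$. By (B), the law of $\chi\circ M\circ\varphi$ is then equivalent to $\chi_*\P$, and Proposition \ref{P:WP} gives $\chi\in\WP$.\qed

\section{Sharpness: proof of Theorem \ref{T:sharp}}

\subsection{The critical case}
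Let $b=1$, with the notation of Section \ref{SS:scale}. We use two facts on critical chaos. First, $\sqrt t\int_J\rho_t$ converges in probability to a positive multiple of $\mu^*(J)$ for every arc $J$ \cite{DRSV14}. Second, $y\,\P(Z>y)$ has a positive limit as $y\to\infty$ (\cite[Theorem 1.2]{Won19}, extending \cite{BKNSW15}), so $\P(Z>y)\ge c/y$ for $y\ge1$. The next lemma is related to the optimal modulus of continuity of critical chaos, for which we refer to \cite{BKNSW15,Won26}.

\begin{lemma}\label{L:critical}
Almost surely, $\iint_{x<y\in J}\mu([x,y])^2|x-y|^{-2}\d x\,\d y=\infty$ for every arc $J$.
\end{lemma}

\begin{proof}
We may fix $J$ and replace $\mu$ by $\mu^*$. Cover the middle third $J'$ of $J$ by consecutive arcs $I$ of length $e^{-t}$. For large $t$, the pairs $(x,y)$ which lie on opposite sides of a given $I$, within distance $e^{-t/2}$ of it, have mass at least $t/3$ for $|x-y|^{-2}\d x\,\d y$. So if the integral is finite, then $\sqrt t\max_I\mu^*(I)\to0$. It thus suffices to prove that
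\begin{equation}\label{E:max}
\lim_{a\to0}\limsup_{t\to\infty}\P\big(\sqrt t\max_I\mu^*(I)\le a^2\big)=0 .
\end{equation}

Let $r_I:=\sqrt t\,e^{-t}\inf_I\rho_t$ and $\omega(x):=\int_{-1}^1e^{-t}|Y_t'(x+ze^{-t})|\,\d z$. By Jensen's inequality,
\[
\sum_Ir_I\ge\sqrt t\int_{J'}\rho_te^{-\omega}\ge A_te^{-A_t'/A_t},\qquad A_t:=\sqrt t\int_{J'}\rho_t,\quad A_t':=\sqrt t\int_{J'}\rho_t\,\omega .
\]
Here $A_t$ has a positive limit in probability, and
\[
A_t'\le\sum_\pm\sqrt t\int_{J'}\int_{-1}^1\exp\big(Y_t(x)\pm e^{-t}Y_t'(x+ze^{-t})-t\big)\,\d z\,\d x.
\]
The covariances of the two fields in the exponent, indexed by $(x,z)$, differ from that of $Y_t(x)$ by $O(1)$. Kahane's inequality for the convex functions $y\mapsto e^{-\lambda y}$ therefore transfers tightness from $A_t$ to $A_t'$. So $(\sum_Ir_I)^{-1}$ is tight.

Given $Y_t$, we have $\sqrt t\,\mu^*(I)\ge r_IZ_I$. The $Z_I$ are copies of $Z$, and are independent if we keep every other arc. Let $a\in(0,1)$. If some $r_I\ge a$, the conditional probability of the event in \eqref{E:max} is at most $\P(Z\le a)$. Otherwise $\P(r_IZ_I>a\,|\,Y_t)\ge cr_I/a$ for all $I$, and this conditional probability is at most $\exp(-c\sum_Ir_I/(2a))$. This proves \eqref{E:max}.
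\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
There is an arc on which $u=\log\chi'$ satisfies $|u(s)-u(s')|\ge c|s-s'|$. On its preimage under $M$, we have $|u(M(x))-u(M(y))|\ge c\,m([x,y])$. By Lemma \ref{L:critical}, $\norm{u\circ M}=\infty$ almost surely. Proposition \ref{P:finite} gives $\chi_*\P\perp\P$.
\end{proof}

\subsection{Forgetting the quantum length}
Let $b<1$. Since $\P$ is invariant under left rotations, the law of $h_\chi$ does not change if $\chi$ is composed with a uniform rotation. We use this rotation to hide deformations with small support, in the spirit of the randomised shifts of \cite{Sha16}.

For a smooth diffeomorphism $\eta$, set $\eta^r:=R_r\circ\eta\circ R_{-r}$ and $\bar\Lambda_\eta:=\int_\T\Lambda_{\eta^r}\,\d r$. By \eqref{E:CM}, $\bar\Lambda_\eta$ is the density of the law of $R_r\circ\eta^{-1}\circ M$, where $r$ is uniform and independent of $M$. If $\theta$ is a smooth diffeomorphism of $[0,1]$ equal to the identity near the endpoints, its \emph{copy} on an arc $I$ is its affine rescaling to $I$, extended by the identity.

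\begin{lemma}\label{L:hide}
Let $\eta_n$ be the copies of $\theta$ on arcs which shrink to a point outside the support of a smooth diffeomorphism $\zeta$. Then $\bar\Lambda_{\zeta\circ\eta_n}\to\bar\Lambda_\zeta$ in $L^1(\P)$.
\end{lemma}

\begin{proof}
If $\eta$ and $\tilde\eta$ have disjoint supports, their logarithmic derivatives add under composition. Writing $w=(\log\eta')\circ M$ and $\tilde w=(\log\tilde\eta')\circ M$, we get from \eqref{E:norm} that
\begin{equation}\label{E:product}
\Lambda_{\eta\circ\tilde\eta}=\Lambda_\eta\Lambda_{\tilde\eta}\exp\Big(\frac2{b^2}\iint\frac{w(x)\tilde w(y)}{|e_1(x)-e_1(y)|^2}\,\d x\,\d y\Big).
\end{equation}
The exponential tends to $1$ almost surely for the pair $(\zeta^r,\eta_n^r)$, and for the pair $(\eta_n^r,\eta_n^{r'})$ when $r\ne r'$. Indeed, $w$ and $\tilde w$ are uniformly bounded, their supports stay apart, and one support shrinks to a point.

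Put $A_n(r):=\Lambda_{\eta_n^r}$. By scaling, $\norm{\log(\eta_n^{-1})'}$ is bounded. By \eqref{E:entropy}, the $A_n(r)$ are uniformly integrable, so $\E[A_n(r)\wedge\lambda]\to1$ as $\lambda\to\infty$, uniformly in $n$ and $r$. The left side of \eqref{E:product} has mean one, so for $r\ne r'$,
\[
\limsup_n\E\big[(A_n(r)\wedge\lambda)(A_n(r')\wedge\lambda)\big]\le1 .
\]
These first and second moment bounds imply that $\int_JA_n(r)\,\d r\to|J|$ in $L^1(\P)$ for every arc $J$. By approximation with step functions of $r$ and uniform integrability, $\int G(M,r)(A_n(r)-1)\,\d r\to0$ in $L^1(\P)$ for every bounded measurable $G$.

Take $G=\Lambda_{\zeta^r}\wedge\lambda$, and replace the exponential in \eqref{E:product} by its minimum with $1$. We find that $\bar\Lambda_{\zeta\circ\eta_n}$ is bounded below by a variable which converges in $L^1$ to $\int(\Lambda_{\zeta^r}\wedge\lambda)\,\d r$. Letting $\lambda\to\infty$ gives $\E[(\bar\Lambda_\zeta-\bar\Lambda_{\zeta\circ\eta_n})_+]\to0$. Both variables have mean one, so the lemma follows.
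\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
Choose disjoint closed arcs $J_k\subset\T\setminus\{0\}$ converging to $0$, and maps $\theta_k$ as above whose quasisymmetry constants tend to infinity. Let $\zeta_0=\mathrm{id}$ and $\zeta_k=\zeta_{k-1}\circ\eta_k$, where $\eta_k$ is the copy of $\theta_k$ on a subarc of $J_k$. By Lemma \ref{L:hide} and the positivity of $\bar\Lambda_{\zeta_{k-1}}$, we can take this subarc so short that
\[
\E|\bar\Lambda_{\zeta_k}-\bar\Lambda_{\zeta_{k-1}}|\le2^{-k}\qquad\text{and}\qquad\P\big(\bar\Lambda_{\zeta_k}<(1-2^{-k})\bar\Lambda_{\zeta_{k-1}}\big)\le2^{-k}.
\]
Then $\bar\Lambda_{\zeta_k}$ converges in $L^1$, and the limit is almost surely positive by the Borel--Cantelli lemma. The maps $\zeta_k^{-1}$ converge uniformly to a homeomorphism $\chi$, which is smooth away from $0$ and is not quasisymmetric. The limiting density is that of $R_r\circ\chi\circ M$, so this homeomorphism has a law equivalent to $\P$. Finally, $h_\chi$ has the same law as $M_2^{-1}\circ R_r\circ\chi\circ M_1$, and we conclude by (A).
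\end{proof}

\end{document}
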